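\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\ps}[2]{\langle #1 , #2 \rangle}

\begin{document}

\title{On the Guadagnini--Pilo conjecture for quantum invariants of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guadagnini and Pilo conjectured that the modulus of the Witten--Reshetikhin--Turaev invariant of a closed 3-manifold, when it is not zero, depends only on the fundamental group. We settle this conjecture for every simple, simply connected compact gauge group. It is true at all levels for $\Sp(\ell)$, $\SU(3)$, $\Spin(8)$, $G_2$ and $F_4$, and it is false at infinitely many levels for every other group. For $\SU(N)$ we determine the levels at which it holds, with finitely many possible exceptions for each $N$. The proof rests on an expression for the invariant of a lens space as a sum over the stabilizer of a torsion point in the Weyl group.
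\end{abstract}

Let $G$ be a simple, simply connected compact Lie group and let $k \geqslant 1$ be an integer. Chern--Simons theory with gauge group $G$ at level $k$ assigns a complex number $Z_k(M)$ to each closed, connected, oriented 3-manifold $M$ \cite{Wi}, \cite{RT}. The classical solutions of this theory are the representations of $\pi_1(M)$ in $G$, so one may ask how much of $Z_k(M)$ is determined by $\pi_1(M)$. In 1996 Guadagnini and Pilo \cite{GP} proposed the following answer, which is also recorded in the problem list \cite[Chapter 7]{Oh}.
\begin{quote}
$\GP(G,k)$: if $\pi_1(M) \simeq \pi_1(M')$ and if $Z_k(M)$ and $Z_k(M')$ are both non-zero, then $|Z_k(M)| = |Z_k(M')|$.
\end{quote}
Since $|Z_k(M)|^2$ is the Turaev--Viro invariant \cite{Tu}, this is equally a statement about state sums.

In this paper we find the groups for which the conjecture is true. By geometrization, the question concerns only lens spaces. Their invariants are alternating sums of Gauss sums indexed by the Weyl group. The difficulty lies in the levels for which $k+h^\vee$ has a common factor with the order of the fundamental group. Here and below, $h$ and $h^\vee$ are the Coxeter number and the dual Coxeter number of $G$.

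\subsubsection*{Statement of the main results}

\begin{theo} \label{theo:main}
The property $\GP(G,k)$ holds for every $k \geqslant 1$ if and only if $G$ is isomorphic to one of
$$ \Sp(\ell) \ \ (\ell \geqslant 1), \qquad \SU(3), \qquad \Spin(8), \qquad G_2, \qquad F_4 . $$
For any other $G$, and for every sufficiently large level $k$ satisfying the condition in Table~\ref{tab:ex}, the invariants of the two lens spaces in that table are non-zero and have different moduli.
\end{theo}

The list includes $\SU(2) = \Sp(1)$ and $\Spin(5) = \Sp(2)$.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|c|c|}
\hline
$G$ & levels & lens spaces \\
\hline $\SU(4)$ & $8 \mid k$ & $L(8,1)$, $L(8,3)$ \\
\hline $\SU(6)$ & $12 \mid k$ & $L(12,1)$, $L(12,7)$ \\
\hline $\SU(N)$, $N=5$ or $N \geqslant 7$ & $h \mid k$ & $L(h,1)$, $L(h,q)$ \\
\hline $\Spin(7)$ & $10 \mid k$ & $L(10,1)$, $L(10,3)$ \\
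\hline $\Spin(N)$, $N \geqslant 9$ & $h \mid k+h^\vee$ & $L(h,1)$, $L(h,q)$ \\
\hline $E_6$, $E_7$ & $h \mid k$ & $L(h,1)$, $L(h,5)$ \\
\hline $E_8$ & $5 \mid k$ & $L(5,1)$, $L(5,2)$ \\
\hline
\end{tabular}
\caption{Counterexamples; $q$ is any integer prime to $h$ with $1<q<h-1$.} \label{tab:ex}
\end{table}

For instance, for $\SU(5)$ at level $5$, with the normalization $Z_k(S^2 \times S^1)=1$,
\begin{equation} \label{eq:su5}
|Z_5(L(5,1))|^2 = \frac{11+2\sqrt5}{80}, \qquad |Z_5(L(5,2))|^2 = \frac{9+4\sqrt5}{80}.
\end{equation}
Two natural weakenings of the conjecture fail as well. The non-zero values of $|Z_k|$ are not homotopy invariants, since for $\SU(7)$ they distinguish $L(7,1)$ from $L(7,2)$. The conjecture is also false asymptotically: for $\SU(4)$ and $\Spin(7)$ the ratio of the two moduli grows linearly with $k$, see Proposition~\ref{prop:spin7}.

For the special unitary groups we can describe the set of good levels.

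\begin{theo} \label{theo:SU}
Let $N \geqslant 2$ and $g = \gcd(k,N)$. Then $\GP(\SU(N),k)$ holds if
\begin{equation} \label{eq:good}
g \leqslant 3, \qquad \text{or} \qquad g \in \{4,6\} \text{ and } (k+N)/g \text{ is even.}
\end{equation}
Conversely, there is $k_0(N)$ such that $\GP(\SU(N),k)$ fails for every $k \geqslant k_0(N)$ which does not satisfy \eqref{eq:good}.
\end{theo}

For the remaining groups in Table~\ref{tab:ex}, we do not determine all the levels at which the conjecture fails.

\subsubsection*{Comparison with earlier results}

Guadagnini and Pilo proved their conjecture for lens spaces when $G = \SU(2)$. For $\SU(3)$ they checked it numerically on lens spaces $L(p,q)$ with $p \leqslant 20$, for $k+3 \leqslant 50$. We know of no earlier proof for a group of rank at least two, and of no earlier counterexample.

The invariants of lens spaces were expressed through Gauss sums by Jeffrey \cite{Je} for $\SU(2)$ and by Hansen and Takata \cite{HT} for all $G$. These authors also obtained more compact formulas when $p$ is prime to $k+h^\vee$. We use the general formula of \cite{HT}.

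We shall meet the system of roots whose height is a multiple of a given integer $d$. For $d=h$ the relevant facts go back to Kostant \cite{Ko}. For general $d$, these systems were studied by Nadimpalli, Pattanayak and Prasad \cite{NPP} in connection with character values, and classified by Polo \cite{Po}. It is known from their work that the roots of height $d$ need not form a base. This is what causes our counterexample for $E_8$. The few cases that we need are verified directly.

\subsubsection*{Sketch of the proof}

Let $\rho$ be the half sum of the positive roots and let $d = \gcd(p,k+h^\vee)$. In the formula for $Z_k(L(p,q))$, the Gauss sum attached to an element $w$ of the Weyl group is non-zero exactly when $w\rho/d$ is congruent to $q\rho/d$, up to a fixed shift, modulo a lattice $\Gamma$. This lattice lies between the coroot lattice and the weight lattice. So the surviving terms, if there are any, form a coset $wH$ of the stabilizer $H$ of the torsion point $\rho/d$ modulo $\Gamma$. They all have the same modulus, and neither this modulus nor $H$ depends on $q$.

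We then compute their relative phases. In the main cases, $q$ disappears from the result, except through the vector $w^{-1}\rho$. If $H$ is a reflection group whose simple roots all have the same height, one can even replace $w^{-1}\rho$ by $\rho$, and the conjecture follows. For the groups listed in Theorem~\ref{theo:main}, this argument or a variant of it applies, except in cases where $q$ matters only modulo $1$, $2$, $3$, $4$ or $6$. In those cases $q \equiv \pm 1$, and reversing the orientation is enough.

The counterexamples come from the two ways in which this argument can break down. The group $H$ may fail to be generated by reflections. For $p=d=h$, its non-trivial elements are indexed by the minuscule weights, and the modulus of the sum over $wH$ then depends on $q$. Or $H$ may be a reflection group with simple roots of different heights. For $E_8$ and $d=5$, it has two factors of type $A_4$ with different heights, and multiplication by $2$ exchanges them.

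\subsubsection*{Outline of the paper}

Section~\ref{sec:lens} reduces the problem to lens spaces and recalls the formula for their invariants. The Gauss sums are studied in Section~\ref{sec:gauss}. Section~\ref{sec:true} proves the conjecture for $\Sp(\ell)$, $G_2$, $F_4$ and $\Spin(8)$, and Section~\ref{sec:false} constructs counterexamples. Section~\ref{sec:SU} treats $\SU(N)$ and completes the proofs of both theorems.

\section{The Witten--Reshetikhin--Turaev invariant of a lens space} \label{sec:lens}

Let $\Phi$ be the root system of $G$. It spans a Euclidean space $E$ of dimension $\ell$, normalized so that long roots have square length $2$. We view the coroots $\alpha^\vee = 2\alpha/|\alpha|^2$ as vectors of $E$. The coroot, root and weight lattices are denoted by $\Lambda \subset Q \subset P$. The lattice $\Lambda$ is even and $P$ is its dual. Let $W$ be the Weyl group and $\rho \in P$ the half sum of the positive roots. The height of a coroot is $\ps{\rho}{\alpha^\vee}$. For every root $\alpha$,
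\begin{equation} \label{eq:heights}
\ps{\rho}{\alpha^\vee} \leqslant h-1, \qquad \ps{\rho}{\alpha} \leqslant h^\vee -1 ,
\end{equation}
and the second inequality is strict unless $\alpha$ is the highest root.

The stabilizer of a point in an affine Weyl group is generated by reflections \cite[V.3.3, VI.2.1]{Bo}. Applied to $\Phi$ and to its dual, this gives for every $x \in E$
\begin{equation} \label{eq:stab}
\begin{split}
\{ v \in W : vx - x \in \Lambda \} & = W\bigl( \{ \alpha \in \Phi: \ps{x}{\alpha} \in \Z \} \bigr), \\
\{ v \in W : vx - x \in Q \} & = W\bigl( \{ \alpha \in \Phi: \ps{x}{\alpha^\vee} \in \Z \} \bigr),
\end{split}
\end{equation}
where $W(\Phi')$ is the Weyl group of the subsystem $\Phi'$.

The invariant $Z_k$ is the one associated to the modular category of $G$ at level $k$, see \cite{Tu}, \cite{BK}, normalized by $Z_k(S^2\times S^1)=1$. It satisfies $Z_k(S^3) \neq 0$ and
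\begin{equation} \label{eq:tqft}
Z_k(-M) = \overline{Z_k(M)}, \qquad Z_k(M \# M') \, Z_k(S^3) = Z_k(M) \, Z_k(M').
\end{equation}
We write $L(p,q)$ for the lens spaces, where $p \geqslant 2$ and $q$ is any integer prime to $p$. By \eqref{eq:tqft}, $|Z_k(L(p,-q))| = |Z_k(L(p,q))|$.

\begin{lem} \label{lem:reduction}
$\GP(G,k)$ holds if and only if, for each $p \geqslant 2$, the non-zero values of $q \mapsto |Z_k(L(p,q))|$ are all equal.
\end{lem}

\begin{proof}
The condition is clearly necessary. Conversely, suppose that $\pi_1(M) \simeq \pi_1(M')$. By the Poincar\'e and Kneser conjectures, the groups of the prime summands of $M$ and $M'$ are non-trivial and freely indecomposable. By uniqueness of free product decompositions, the summands can be matched so that corresponding groups are isomorphic. Two closed orientable prime 3-manifolds with isomorphic fundamental groups are homeomorphic unless they are lens spaces \cite[Section 2.1]{AFW}. If $Z_k(M)$ and $Z_k(M')$ are non-zero, so are the invariants of all the summands, and we conclude by \eqref{eq:tqft}.
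\end{proof}

Put $r = k+h^\vee$ and $\ee(t) = e^{2i\pi t}$. Taking absolute values in \cite[Theorem 5.1]{HT} gives the following formula.

\begin{theo}[Jeffrey, Hansen--Takata] \label{theo:HT}
We have
$$ |Z_k(L(p,q))| = \frac{1}{(pr)^{\ell/2} [P:\Lambda]^{1/2}} \biggl| \sum_{w \in W} \det (w) \, \ee \Bigl( - \frac{\ps{\rho}{w\rho}}{pr} \Bigr) S_w \biggr| , $$
where
$$ S_w = \sum_{\nu \in \Lambda/p\Lambda} \ee \Bigl( \frac{ \tfrac12 qr|\nu|^2 + \ps{\nu}{q\rho - w\rho} }{p} \Bigr). $$
\end{theo}

\section{The Gauss sums and their phases} \label{sec:gauss}

Fix $p$ and $k$. In the rest of the paper we use the notation
$$ d = \gcd(p,r), \qquad p = da, \qquad r = db, \qquad \Gamma = \Lambda + aP . $$
Thus $a$ is prime to $qb$. The lattice dual to $\Gamma$ is $\Gamma^* = P \cap a^{-1}\Lambda$.

\subsection{The non-vanishing terms}

For $z \in P$ let
$$ \cG_q(z) = \sum_{\nu \in \Lambda/a\Lambda} \ee \Bigl( \frac{\tfrac12 qb |\nu|^2 + \ps{\nu}{z}}{a} \Bigr), $$
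and for $w \in W$ let $z_w = (q\rho - w\rho)/d$. Translating $\nu$ by $a\lambda$, with $\lambda \in \Lambda$, multiplies the terms of $S_w$ by $\ee(\ps{\lambda}{z_w})$. Hence $S_w = 0$ unless $z_w \in P$, and in that case $S_w = d^\ell \cG_q(z_w)$.

\begin{lem} \label{lem:gauss}
Let $u$ be an inverse of $qb$ modulo $a$. For $z, \eta \in P$ and $\lambda \in \Lambda$,
\begin{equation} \label{eq:shift}
\cG_q(z + \lambda + a\eta) = \ee \Bigl( - \frac{u}{a} \bigl( \tfrac12 |\lambda|^2 + \ps{\lambda}{z} \bigr) \Bigr) \, \cG_q(z).
\end{equation}
Moreover $\cG_q(z) \neq 0$ if and only if
\begin{equation} \label{eq:support}
\tfrac12 a|\eta|^2 + \ps{\eta}{z} \in \Z \qquad \text{for all } \eta \in \Gamma^*,
\end{equation}
and then $|\cG_q(z)|^2 = a^\ell [P:\Gamma]$. The solutions $z \in P$ of \eqref{eq:support} form a coset $z_0 + \Gamma$ with $2z_0 \in \Gamma$.
\end{lem}

\begin{proof}
The function $\cG_q$ is $aP$-periodic, so the left side of \eqref{eq:shift} is $\cG_q(z+qbu\lambda)$. Replacing $\nu$ by $\nu - u\lambda$ in this sum gives \eqref{eq:shift}.

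Write $|\cG_q(z)|^2$ as a sum over pairs $(\nu+\nu',\nu)$. The sum over $\nu$ vanishes unless $\nu' \in aP$, that is, unless $\nu' = a\eta$ with $\eta \in \Gamma^*$. Thus
$$ |\cG_q(z)|^2 = a^\ell \sum_{\eta \in \Gamma^*/\Lambda} \ee \bigl( \tfrac12 qb\,a|\eta|^2 + \ps{\eta}{z} \bigr). $$
The number $a|\eta|^2 = \ps{a\eta}{\eta}$ is an integer. If $a$ is odd, this integer is even because $|a\eta|^2$ is even. If $a$ is even, then $qb$ is odd. In both cases the factor $qb$ can be dropped. Now $\eta \mapsto \ee(\frac12 a|\eta|^2)$ is a character of $\Gamma^*/\Lambda$ with values in $\{\pm1\}$, and the character group of $\Gamma^*/\Lambda$ is $P/\Gamma$. The remaining assertions follow.
\end{proof}

The coset $z_0+\Gamma$ does not depend on $q$. Define
$$ X_q = \{ w \in W : z_w \in z_0 + \Gamma \}, \qquad H = \{ v \in W : v\rho - \rho \in d\Gamma \}. $$
The group $H$ does not depend on $q$ either, and $X_q = wH$ for any $w \in X_q$. For $w \in X_q$ put
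$$ \theta_q(w) = \det (w) \, \ee \Bigl( - \frac{\ps{\rho}{w\rho}}{pr} \Bigr) \frac{\cG_q(z_w)}{|\cG_q(z_w)|} . $$
Theorem~\ref{theo:HT} and Lemma~\ref{lem:gauss} give
\begin{equation} \label{eq:sum}
|Z_k(L(p,q))| = C \, \Bigl| \sum_{w \in X_q} \theta_q(w) \Bigr|, \qquad C = \bigl( b^\ell \, [\Gamma : \Lambda] \bigr)^{-1/2} .
\end{equation}
When $p$ divides $r$, we have $a=1$, $\Gamma = P$ and $\cG_q = 1$.

\subsection{The relative phases}

Let $n$ be the least positive integer such that $\frac12 n|z|^2 \in \Z$ for all $z \in P$. By polarization, $nP \subset \Lambda$. In particular $\Gamma = P$ when $a$ is prime to $n$.

\begin{prop} \label{prop:phase}
Let $w \in X_q$ and $v \in H$. Assume one of the following:
\begin{enumerate}
\item $v\rho - \rho \in d\Lambda$, in which case we set $m=1$;
\item $a$ is prime to $n$, in which case we set $m=n$.
\end{enumerate}
Let $\bar a$ be an inverse of $a$ modulo $mb$. Then
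$$ \theta_q(wv) = \det(v) \, \ee ( - \bar a \Delta / b ) \, \theta_q(w), \qquad \Delta = d^{-2} \ps{w^{-1}\rho}{v\rho - \rho} . $$
\end{prop}

\begin{proof}
Let $\xi = z_{wv} - z_w = -w(v\rho-\rho)/d$. In both cases $\xi \in P$, $m\xi \in \Lambda$ and $\frac12 m|\xi|^2 \in \Z$. We have
$$ \tfrac12|\xi|^2 + \ps{\xi}{z_w} = \tfrac12 \bigl( |z_{wv}|^2 - |z_w|^2 \bigr) = -q\Delta, \qquad \ps{\rho}{\xi} = -d\Delta . $$
So $mq\Delta$ and $md\Delta$ are integers. Since $q$ is prime to $d$, so is $m\Delta$.

Let $c = 1 - a\bar a$, a multiple of $mb$, and let $\lambda = c\xi$. Then $\lambda \in \Lambda$ and $\xi - \lambda \in aP$. Since $c \equiv 1 \bmod a$ and $\frac12 c|\xi|^2 \in \Z$,
$$ \tfrac12 |\lambda|^2 + \ps{\lambda}{z_w} \equiv -cq\Delta = -qb \cdot \frac{c\Delta}{b} \pmod a , $$
and $c\Delta/b$ is an integer. By \eqref{eq:shift}, $\cG_q(z_{wv}) = \ee(c\Delta/ab)\, \cG_q(z_w)$. The other exponential in the definition of $\theta_q$ contributes $\ee(-\Delta/ab)$. The product of the two is $\ee(-\bar a\Delta/b)$.
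\end{proof}

\begin{cor} \label{cor:formula}
Assume that $\Gamma = \Lambda$ or that $a$ is prime to $n$. There is an integer $\bar a$, independent of $q$, such that for any $w \in X_q$
$$ |Z_k(L(p,q))| = C \, \biggl| \sum_{v \in H} \det(v) \, \ee \Bigl( - \frac{\bar a \, \ps{w^{-1}\rho}{v\rho-\rho}}{d^2 b} \Bigr) \biggr| . $$
\end{cor}

For $\SU(N)$ we also need the intermediate lattices $\Gamma$. The next result covers them.

\begin{prop} \label{prop:change}
Assume that $G$ is simply laced. Let $q$ and $q' = q+ds$ be prime to $p$, and let $w,w' \in X_q \cap X_{q'}$. Write $(w\rho - w'\rho)/d = \lambda + a\eta$ with $\lambda \in \Lambda$ and $\eta \in P$. Then $\kappa = \ps{\eta}{w\rho + w'\rho - d\lambda}$ is an integer, and
$$ \frac{\theta_{q'}(w')}{\theta_{q'}(w)} = (-1)^{s\kappa} \, \frac{\theta_q(w')}{\theta_q(w)} . $$
\end{prop}

\begin{proof}
The vector $y = w\rho + w'\rho$ belongs to $Q = \Lambda$, so $\kappa \in \Z$. Let $u$, $u'$ be inverses of $qb$, $q'b$ modulo $a$. With $z_w = (q\rho - w\rho)/d$, put
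$$ A = \tfrac12|\lambda|^2 + \ps{\lambda}{z_w}, \qquad A' = A + s \ps{\lambda}{\rho} . $$
By \eqref{eq:shift}, the two ratios in the statement differ by the factor
$$ \ee \bigl( (uA - u'A')/a \bigr) = \ee \bigl( uu'b \, (q'A - qA')/a \bigr) . $$
Let $\xi = \lambda + a\eta$. Then $w\rho = \frac12(y + d\xi)$ and $\ps{\xi}{y} = 0$. Therefore
$$ q'A - qA' = s \bigl( \tfrac12 d|\lambda|^2 - \ps{\lambda}{w\rho} \bigr), \qquad \tfrac12 d|\lambda|^2 - \ps{\lambda}{w\rho} = \tfrac12 a\kappa . $$
So the factor is $(-1)^{uu'bs\kappa}$. If $a$ is even, $uu'b$ is odd. If $a$ is odd, $\kappa$ is even, because the last equation shows that $\frac12 a\kappa$ is an integer.
\end{proof}

\begin{cor} \label{cor:period}
If $G$ is simply laced, $|Z_k(L(p,q))|$ depends only on $\pm q$ modulo $\gcd(p,2d)$.
\end{cor}

\begin{proof}
Suppose that $q' \equiv q$ modulo $\gcd(p,2d)$. After adding $p$ to $q'$ if necessary, we have $q' = q+ds$ with $s$ even. Then $s\rho \in \Lambda$, so $X_{q'} = X_q$. Apply Proposition~\ref{prop:change} and \eqref{eq:sum}.
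\end{proof}

\section{Groups satisfying the conjecture} \label{sec:true}

By Lemma~\ref{lem:reduction}, it is enough to fix $p$ and $k$ and to show that $|Z_k(L(p,q))|$ takes the same value for all $q$ such that $X_q \neq \emptyset$.

\subsection{The symplectic groups}

\begin{prop} \label{prop:Sp}
$\GP(\Sp(\ell),k)$ holds for all $\ell$ and $k$.
\end{prop}

\begin{proof}
Take $E = \R^\ell$ with $\ps{x}{y} = \frac12 \sum x_iy_i$. Then $P = \Z^\ell$, $\Lambda = 2\Z^\ell$, $n=4$ and $\rho = (1,2,\ldots,\ell)$. If $a$ is odd, then $\Gamma = P$, and we put $D=d$ and $c=0$. If $a$ is even, then $\Gamma = \Lambda$ and \eqref{eq:support} gives $z_0 = \frac a2(1,\ldots,1)$, and we put $D = 2d$ and $c = p/2$. In both cases Corollary~\ref{cor:formula} applies, and $D$ divides $p$ and $2c$.

View $W$ as the group of permutations $w$ of $I = \{\pm1,\ldots,\pm\ell\}$ such that $w(-i) = -w(i)$. It acts by $we_i = e_{w(i)}$, where $e_{-i} = -e_i$. Then $w \in X_q$ if and only if
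\begin{equation} \label{eq:Sp}
i \equiv q\,w(i) + c \pmod D \qquad \text{for all } i \in I .
\end{equation}
Call \emph{classes} the non-empty intersections of $I$ with the residue classes modulo $D$. The group $H$ consists of the elements preserving each class, and any $w \in X_q$ permutes the classes. Multiplying $w$ by an element of $H$, we may assume that it is increasing on each class.

We claim that $w(i) - w(i')$ is then independent of $q$ whenever $i$ and $i'$ lie in the same class $J$. If $J \neq -J$, both $J$ and $w(J)$ are arithmetic progressions of step $D$, so $w(i) - w(i') = i - i'$. If $J = -J$, then $2w(i) \equiv 0 \bmod D$. Since $q$ is prime to $D$, this gives $q\,w(i) \equiv w(i)$, and \eqref{eq:Sp} becomes $w(i) \equiv i - c$. So the class $w(J)$ is independent of $q$, and hence so is the increasing bijection $J \to w(J)$. This proves the claim.

It follows that, for $v \in H$, the number
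$$ \ps{w^{-1}\rho}{v\rho-\rho} = \tfrac12 \sum_{i=1}^{\ell} i \, \bigl( w(v(i)) - w(i) \bigr) $$
is independent of $q$. We conclude by Corollary~\ref{cor:formula}.
\end{proof}

\subsection{The groups $G_2$, $F_4$ and $\Spin(8)$}

\begin{lem} \label{lem:normalizer}
In the situation of Corollary~\ref{cor:formula}, assume that $z_0 \in \Gamma$ and that $H = W(\Phi')$ for a subsystem $\Phi'$ of $\Phi$. Give $\Phi'$ the positive system induced by that of $\Phi$. If $\ps{\rho}{\beta} = \ps{\rho}{\beta'}$ for all simple roots $\beta$, $\beta'$ of $\Phi'$ of equal length, then $|Z_k(L(p,q))|$ is the same for all $q$ with $X_q \neq \emptyset$.
\end{lem}

\begin{proof}
Let $w \in X_q$, so that $w\rho \equiv q\rho \bmod d\Gamma$. Since $p\rho \in d\Gamma$ and $q$ is prime to $p$, the vectors $\rho$ and $q\rho$ have the same stabilizer modulo $d\Gamma$. Hence $w$ normalizes $H$, and so it preserves $\Phi'$. Multiplying $w$ by an element of $H$, we may assume that it permutes the simple roots of $\Phi'$. Then $w^{-1}\rho - \rho$ is orthogonal to $\Phi'$. For $v \in H$, the vector $v\rho - \rho$ lies in the span of $\Phi'$. So we may replace $w^{-1}\rho$ by $\rho$ in Corollary~\ref{cor:formula}.
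\end{proof}

\begin{prop} \label{prop:exc}
If $G$ is $G_2$, $F_4$ or $\Spin(8)$, then $\GP(G,k)$ holds for all $k$.
\end{prop}

\begin{proof}
The data we need are the following.
$$ \begin{array}{|l|c|c|c|c|c|}
\hline G & \Lambda & n & [P:Q] & h-1 & h^\vee -1 \\
\hline G_2 & A_2 & 3 & 1 & 5 & 3 \\
F_4 & D_4 & 2 & 1 & 11 & 8 \\
\Spin(8) & D_4 & 2 & 4 & 5 & 5 \\
\hline
\end{array} $$
For $F_4$ we use the standard orthonormal coordinates, with $\rho = \frac12(11,5,3,1)$.

If $n$ divides $a$, then $\Gamma = \Lambda$, and we put $D = nd$. Otherwise $a$ is prime to $n$, so $\Gamma = P$, and we put $D=d$. In both cases Corollary~\ref{cor:formula} applies, $z_0 \in \Gamma$ by \eqref{eq:support}, and $D$ divides $p$. Since $D\rho \in d\Gamma$, the set $X_q$ depends only on $q$ modulo $D$. By Corollary~\ref{cor:formula}, the same is true of $|Z_k(L(p,q))|$. If $D \in \{1,2,3,4,6\}$, then $q \equiv \pm1 \bmod D$ and we are done. In the remaining cases we check the hypotheses of Lemma~\ref{lem:normalizer}.

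\emph{First case: $\Gamma = \Lambda$.} Here $d \geqslant 3$ for $G_2$ and $d \geqslant 4$ for the other two groups. By \eqref{eq:stab}, $H = W(\Phi')$ with $\Phi' = \{\alpha : \ps{\rho}{\alpha} \in d\Z\}$. By \eqref{eq:heights}, every positive root of $\Phi'$ satisfies $\ps{\rho}{\alpha} = d$, except for the highest root of $F_4$ when $d=4$. That root is not simple in $\Phi'$, because
$$ e_1+e_2 = (e_1-e_3) + (e_2+e_3) $$
and both summands have scalar product $4$ with $\rho$.

\emph{Second case: $\Gamma = P$.} Here $d=5$ or $d \geqslant 7$. We first check that $H$ is the stabilizer of $\rho$ modulo $dQ$. This is clear when $P=Q$. For $\Spin(8)$ and $d=5$, it follows from $v\rho-\rho \in Q$ and $Q \cap 5P = 5Q$. For $\Spin(8)$ and $d \geqslant 7$, the group $H$ is trivial. Indeed, if $v\rho = \rho - d\xi$ with $\xi \in P$, then
$$ d|\xi|^2 = 2\ps{\rho}{\xi} \leqslant \sum_{\alpha>0} \ps{\alpha}{\xi}^2 = 6|\xi|^2 , $$
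so $\xi = 0$.

By \eqref{eq:stab}, it follows that $H = W(\Phi')$ with $\Phi' = \{\alpha : \ps{\rho}{\alpha^\vee} \in d\Z\}$. By \eqref{eq:heights}, every positive coroot of $\Phi'$ has height $d$, except for the unique coroot of height $10$ of $F_4$ when $d=5$. That coroot is not simple, because
$$ e_1+e_2+e_3+e_4 = 2e_2 + (e_1-e_2+e_3+e_4) $$
is a sum of two coroots of height $5$. So $\ps{\rho}{\beta} = \frac12 d|\beta|^2$ for every simple root $\beta$ of $\Phi'$.
\end{proof}

\section{Counterexamples} \label{sec:false}

Let $f(t) = \sum_j c_j \, \ee(x_j t)$ be a non-empty finite sum, with distinct real frequencies $x_j$ and non-zero coefficients $c_j$. We call $\max x_j - \min x_j$ the \emph{width} of $f$.

\begin{lem} \label{lem:width}
If two such sums $f_1$ and $f_2$ have different widths, then $|f_1(1/r)|$ and $|f_2(1/r)|$ are non-zero and distinct for all large $r$.
\end{lem}

\begin{proof}
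The width of $f$ is the largest frequency of $|f|^2$. So none of the analytic functions $f_1$, $f_2$ and $|f_1|^2 - |f_2|^2$ vanishes identically, and their zeros do not accumulate at $0$.
\end{proof}

\subsection{Lens spaces whose order is the Coxeter number}

For $q$ prime to $h$, let $K_q = \{ w \in W : w\rho \equiv q\rho \bmod hP \}$. Let $\delta_q$ be the diameter of the set of numbers $\ps{\rho}{w\rho}/h$ with $w \in K_q$.

\begin{prop} \label{prop:coxeter}
Assume that $\Phi$ has type $A$, $B$, $D$, $E_6$ or $E_7$, and that $h \notin \{2,3,4,6\}$. Let $q$ be prime to $h$.
\begin{enumerate}
\item The set $K_q$ is not empty. Two of its elements with the same value of $\ps{\rho}{w\rho}$ have the same determinant.
\item We have $\delta_q < \delta_1$ if $1<q<h-1$ in types $A$, $B$, $D$, and if $q=5$ in types $E_6$, $E_7$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the affine Weyl group $W \ltimes Q$, with walls $\ps{x}{\alpha^\vee} \in \Z$. Since the highest coroot has height $h-1$, the only point of $h^{-1}P$ in the open fundamental alcove is $\rho/h$, as in \cite{Ko}. The point $q\rho/h$ lies on no wall, so it is in the orbit of $\rho/h$. Thus $K_q$ is non-empty, and it is a left coset of $K_1$.

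Let $v \in K_1$ and write $v\rho = \rho - h\omega$. By \eqref{eq:heights}, $\ps{\omega}{\alpha^\vee} \in \{0,1\}$ for all $\alpha>0$, so $\omega$ is zero or a minuscule fundamental weight. Conversely, for such an $\omega$, the dominant $W$-conjugate of $\rho/h - \omega$ lies in the open fundamental alcove, so it equals $\rho/h$. Hence $K_1$ consists of elements $v_\omega$ indexed by these weights. Let $R_\omega$ be the set of coroots with $\ps{\omega}{\alpha^\vee} = 1$. These are the positive coroots which are negative on $v_\omega\rho$. Therefore
\begin{equation} \label{eq:omega}
\det(v_\omega) = (-1)^{|R_\omega|}, \qquad \ps{\rho}{w\rho} - \ps{\rho}{wv_\omega\rho} = h \ps{\rho}{w\omega} .
\end{equation}

To finish the first assertion, suppose that $w \in K_q$, $\omega \neq 0$ and $\ps{\rho}{w\omega} = 0$. We must show that $|R_\omega|$ is even. In the simply laced case, $|R_\omega| = 2\ps{\rho}{\omega} = 2\ps{\rho}{\omega - w\omega}$, which is even. In type $B_\ell$ we have $h=2\ell$, $\rho = (\frac12, \frac32, \ldots, \ell-\frac12)$ and $\omega = (\frac12,\ldots,\frac12)$. Then
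$$ \tfrac14 \ell^2 = \ps{w\rho - q\rho}{w\omega} \in h\ps{P}{\omega} = \ell\Z + \tfrac12\ell^2\Z . $$
This forces $4 \mid \ell$, so $|R_\omega| = \frac12\ell(\ell+1)$ is even.

By \eqref{eq:omega}, $\delta_q$ is the maximum of $\ps{\rho}{w\omega}$ over $w \in K_q$ and all $\omega$ as above. We have $\ps{\rho}{w\omega} \leqslant \ps{\rho}{\omega}$, with equality only if $w\omega = \omega$. Hence $\delta_q \leqslant \delta_1 = \max_\omega \ps{\rho}{\omega}$.

If equality holds, some $w \in K_q$ fixes a minuscule weight $\omega$ which maximizes $\ps{\rho}{\omega}$. Then $w^{-1}$ permutes $R_\omega$ and multiplies heights by $q$ modulo $h$. As $R_\omega$ has exactly one element of height $1$, it has exactly one element of height $q$. We check that this is false in each case. It suffices to consider $\omega$ up to diagram automorphisms.
\begin{itemize}
\item In type $A_{h-1}$, $\omega$ is the fundamental weight of index $j = \lfloor h/2 \rfloor$. The number of elements of $R_\omega$ of height $q$ is $\min(q,h-q,j) \geqslant 2$.
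\item In type $B_\ell$, $\ell \geqslant 4$, the set $R_\omega$ consists of the $e_i+e_j$ with $1 \leqslant i \leqslant j \leqslant \ell$, of height $i+j-1$. As $q$ is odd and $3 \leqslant q \leqslant 2\ell-3$, there is an element of height $q$ with $j-i=0$ and another with $j-i=2$.
\item In type $D_\ell$, $\ell \geqslant 5$, take $\rho = (0,1,\ldots,\ell-1)$. The maximizing weight is $\omega = (\frac12,\ldots,\frac12)$. The set $R_\omega$ consists of the $e_i+e_j$ with $0 \leqslant i<j \leqslant \ell-1$, of height $i+j$. As $q$ is odd and $3 \leqslant q \leqslant 2\ell-5$, there is an element of height $q$ with $j-i=1$ and another with $j-i=3$.
\item In types $E_6$ and $E_7$, two paths with five vertices in the Dynkin diagram start at the vertex of $\omega$. They give two elements of $R_\omega$ of height $5$. \qedhere
\end{itemize}
\end{proof}

\begin{cor} \label{cor:coxeter}
Let $\Phi$ and $q$ be as in the second assertion of Proposition~\ref{prop:coxeter}. For all large $k$ with $h \mid k+h^\vee$, the numbers $|Z_k(L(h,1))|$ and $|Z_k(L(h,q))|$ are non-zero and distinct.
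\end{cor}

\begin{proof}
Here $a=1$ and $X_q = K_q$. By \eqref{eq:sum}, $|Z_k(L(h,q))| = C|f_q(1/r)|$ with
$$ f_q(t) = \sum_{w \in K_q} \det(w) \, \ee \bigl( -t\ps{\rho}{w\rho}/h \bigr). $$
Terms with the same frequency have the same sign, so $f_q$ has width $\delta_q$. Likewise $f_1$ has width $\delta_1$. Apply Lemma~\ref{lem:width}.
\end{proof}

For $\SU(5)$, where $\rho = (2,1,0,-1,-2)$, the values of $\ps{\rho}{w\rho}/5$ are $2,0,0,-1,-1$ on $K_1$ and $1,1,0,-1,-1$ on $K_2$. The determinant is constant on each of these sets. At level $5$ we have $r=10$ and $C^2 = 1/80$, which gives \eqref{eq:su5}.

\subsection{The groups $\Spin(7)$ and $\SU(4)$}

\begin{prop} \label{prop:spin7}
Let $b \geqslant 3$ be odd. For $\Spin(7)$ at level $k = 5(b-1)$,
$$ |Z_k(L(10,1))| = \sqrt{\frac{2}{b^3}} \, \cos\frac{\pi}{4b}, \qquad |Z_k(L(10,3))| = \sqrt{\frac{2}{b^3}} \, \sin\frac{\pi}{4b} . $$
For $\SU(4)$ at level $k = 4(b-1)$, these two values are taken by $|Z_k(L(8,3))|$ and $|Z_k(L(8,1))|$ respectively.
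\end{prop}

\begin{proof}
For $\Spin(7)$ and for $\SU(4) = \Spin(6)$, the lattice $\Lambda$ is the set of vectors of $\Z^3$ with even sum, and $P = \Z^3 \cup (\Z+\frac12)^3$. In both cases $d = h^\vee$ and $a=2$. So $\Gamma = \Z^3$, $z_0 = 0$ and $C = (2b^3)^{-1/2}$. The non-zero classes of $\Z^3/2P$ are represented by vectors of $\Lambda$ of square length $2$. By \eqref{eq:shift}, for $z \in \Z^3$ we have $\cG_q(z) = \cG_q(0)$ if the coordinates of $z$ all have the same parity, and $\cG_q(z) = -\cG_q(0)$ otherwise.

We have $\rho = \frac12(5,3,1)$ for $\Spin(7)$ and $\rho = (2,1,0)$ for $\Spin(6)$. Each set $X_q$ has two elements, given by the following table.
$$ \begin{array}{|c|c|c|c|}
\hline q & w\rho \text{ for } \Spin(7) & w\rho \text{ for } \Spin(6) & z_w \\
\hline 1 & \frac12(\pm5,3,1) & (\pm2,1,0) & (0,0,0), \ (1,0,0) \\
3 & \frac12(\pm5,-1,3) & (\pm2,-1,0) & (1,1,0), \ (2,1,0) \\
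\hline
\end{array} $$
In each case the two values of $\ps{\rho}{w\rho}/pr$ differ by $1/4b$. The two Gauss sums are opposite for $q=1$ and equal for $q=3$. The two determinants are opposite for $\Spin(7)$ and equal for $\Spin(6)$. The result follows from \eqref{eq:sum}.
\end{proof}

\subsection{The group $E_8$}

\begin{prop} \label{prop:E8}
For $E_8$ and all large $k$ divisible by $5$, the numbers $|Z_k(L(5,1))|$ and $|Z_k(L(5,2))|$ are non-zero and distinct.
\end{prop}

\begin{proof}
Since $h^\vee = 30$, we have $d=5$ and $a=1$. Also $\Gamma = P = \Lambda$. With $x = \rho/5$, formula \eqref{eq:sum} reads
\begin{equation} \label{eq:E8}
|Z_k(L(5,q))| = C \, \Bigl| \sum_{w \,:\, wx - qx \in \Lambda} \det(w) \, \ee \bigl( -\ps{x}{wx}/b \bigr) \Bigr| .
\end{equation}
Use the standard basis $e_0,\ldots,e_7$, with $\rho = (0,1,2,3,4,5,6,23)$. For $J \subset \{0,\ldots,6\}$ of odd cardinality, let $s_J$ be the root with coordinates $\frac12$ on $J \cup \{7\}$ and $-\frac12$ elsewhere. Its height is $1 + \sum_{j \in J} j$. The sequences
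$$ \bigl( s_{\{1,2,6\}}, \ e_0+e_5, \ s_{\{4\}}, \ e_2+e_3 \bigr), \qquad \bigl( e_5-e_0, \ s_{\{0,1,3\}}, \ e_6-e_1, \ e_1+e_4 \bigr) $$
are mutually orthogonal chains of type $A_4$. The first root has height $10$ and the seven others have height $5$. They generate a lattice $L = A_4 \oplus A_4$ of index $5$ in $\Lambda$, which must therefore be the kernel of the height modulo $5$. By \eqref{eq:stab}, $H = W(A_4) \times W(A_4)$. Reading off the heights, we find
$$ x = (\varrho + \omega, \varrho), $$
where $\varrho$ and $\omega$ are the half sum of the positive roots and the first fundamental weight of $A_4$.

Identify $L^*/L$ with $(\Z/5\Z)^2$ through the basis $(\omega,0)$, $(0,\omega)$. Since $|\omega|^2 = 4/5$ and $\Lambda$ is integral, the line $\Lambda/L$ is generated by $(1,2)$ or by $(1,-2)$. The isometry $\sigma(y,y') = (-y',y)$ preserves $L$ and each of these lines. So $\sigma$ is an automorphism of $\Lambda$, that is, an element of $W$. As $\varrho$ lies in the root lattice $A_4$, the class of $x$ is $(1,0)$. The class of $2x$ is congruent to $(0,\pm1)$ modulo $\Lambda/L$. Hence $X_2 = \sigma H$ or $X_2 = -\sigma H$.

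Let $A(y,y') = |\sum_{v \in W(A_4)} \det(v)\, \ee(\ps{y}{vy'}/b)|$. This function is symmetric, and even in each variable. By \eqref{eq:E8},
$$ |Z_k(L(5,1))| = C A(\varrho+\omega,\varrho+\omega) A(\varrho,\varrho), \qquad |Z_k(L(5,2))| = C A(\varrho,\varrho+\omega)^2 . $$
By the Weyl character formula, $A(y,\varrho+\omega) = A(y,\varrho)\chi(y)$, where $\chi(y) = |\sum_{i=1}^5 \ee(y_i/b)|$ in the usual coordinates of $A_4$. So the two moduli are $B\chi(\varrho+\omega)$ and $B\chi(\varrho)$, with $B = CA(\varrho,\varrho)^2\chi(\varrho)$. With $\zeta = \ee(1/b)$,
$$ \chi(\varrho+\omega) = |1+\zeta+\zeta^2+\zeta^3+\zeta^5|, \qquad \chi(\varrho) = |1+\zeta+\zeta^2+\zeta^3+\zeta^4| . $$
Moreover $A(\varrho,\varrho) = \prod_{0 \leqslant i<j \leqslant 4} |\zeta^i - \zeta^j|$, so $B \neq 0$ for $b>5$. The two sums above have different widths, and Lemma~\ref{lem:width} applies.
\end{proof}

\section{The special unitary groups} \label{sec:SU}

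\subsection{A product formula}

Let $G = \SU(N)$. We write $P = \Z^N/\Z(1,\ldots,1)$, with coordinates indexed by $I = \{0,\ldots,N-1\}$, and we take $\rho = (0,1,\ldots,N-1)$. The sum of the coordinates identifies $P/\Lambda$ with $\Z/N\Z$. A permutation $w$ of $I$ acts by $we_i = e_{w(i)}$, so $w^{-1}\rho$ has coordinates $w(i)$.

We have $z_w \in P$ if and only if $i - q\,w(i)$ is constant modulo $d$. So every $w \in X_q$ permutes the classes of $I$ modulo $d$. Let $Y_q$ be the set of $w \in X_q$ which are increasing on each class.

\begin{prop} \label{prop:product}
Let $\bar a$ be an inverse of $a$ modulo $b$. Then
$$ |Z_k(L(p,q))| = C\,\Pi \, \Bigl| \sum_{w \in Y_q} \theta_q(w) \Bigr|, \qquad \Pi = \prod_{1 \leqslant j < N/d} \Bigl| 2\sin\frac{\pi j \bar a}{b} \Bigr|^{N-jd} , $$
and $\Pi \neq 0$. If $d$ does not divide $N$, then $|Z_k(L(p,q))|$ is $0$ or $C\,\Pi$.
\end{prop}

\begin{proof}
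Let $H_0$ be the group of permutations preserving each class. For $v \in H_0$ we have $v\rho - \rho \in d\Lambda$. So $H_0 \subset H$, and $X_q$ is the disjoint union of the cosets $wH_0$ with $w \in Y_q$.

For $w \in Y_q$, the difference $w(i)-i$ is constant on each class. Hence $\ps{w^{-1}\rho}{v\rho-\rho} = \ps{\rho}{v\rho-\rho}$ for $v \in H_0$. By Proposition~\ref{prop:phase}, the sum of $\theta_q$ over $wH_0$ is $\theta_q(w)$ times
$$ \sum_{v \in H_0} \det(v) \, \ee \bigl( -\bar a \ps{\rho}{v\rho-\rho}/d^2b \bigr) . $$
Up to a phase, this is a product over the classes. A class with $m$ elements contributes the Vandermonde determinant $\det ( \ee(-\bar a ij/b) )_{0 \leqslant i,j<m}$. There are $N-jd$ pairs of elements of $I$ at distance $jd$, so the product has modulus $\Pi$. It is non-zero because $N/d<b$.

An element of $H$ translates the residues modulo $d$ by a constant, and it preserves the sizes of the classes. If $d$ does not divide $N$, the residues of the largest classes form a non-empty proper interval of $\Z/d\Z$. No non-trivial translation preserves such an interval. So $H = H_0$, and $Y_q$ has at most one element.
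\end{proof}

\subsection{Proof of Theorem \ref{theo:SU}}

Note that $g = \gcd(r,N)$. Assume \eqref{eq:good} and fix $p$. If $d$ does not divide $N$, Proposition~\ref{prop:product} shows that the non-zero values of $|Z_k(L(p,q))|$ are all equal. Otherwise $d$ divides $g$. Then either $d \leqslant 3$, or $d = g \in \{4,6\}$ and $b$ is even, so that $a$ is odd. In both cases $\gcd(p,2d) \in \{1,2,3,4,6\}$, and $|Z_k(L(p,q))|$ is independent of $q$ by Corollary~\ref{cor:period}. Lemma~\ref{lem:reduction} gives $\GP(\SU(N),k)$.

Now assume that \eqref{eq:good} fails. There are finitely many possible values of $g$, so we may fix $g$ and let $k$ be large. Write $N = gm$ and $r = gb$. We shall take $p = ga$ with $a$ prime to $b$, so that $d=g$. Write the elements of $I$ as $x+gy$, with $0 \leqslant x<g$ and $0 \leqslant y<m$. Every $w \in Y_q$ has the form
$$ w(x+gy) = \tau(x) + gy, $$
where $\tau$ belongs to the set $K_q$ attached to the root system $A_{g-1}$. Let $\rho_g$ be the half sum of the positive roots of $A_{g-1}$. Then
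\begin{equation} \label{eq:tau}
\det(w) = \det(\tau)^m, \qquad \ps{\rho}{\rho - w\rho} = \tfrac12|\rho - w\rho|^2 = m\ps{\rho_g}{\rho_g - \tau\rho_g} .
\end{equation}

\emph{The case $g \notin \{4,6\}$.} Take $a=1$. Then every $\tau \in K_q$ occurs. By Proposition~\ref{prop:product} and \eqref{eq:tau},
$$ |Z_k(L(g,q))| = C\,\Pi\, \Bigl| \sum_{\tau \in K_q} \det(\tau)^m \, \ee \Bigl( - \frac{m\ps{\rho_g}{\tau\rho_g}}{gr} \Bigr) \Bigr| . $$
By Proposition~\ref{prop:coxeter}, this sum has width $m\delta_q$ as a function of $1/r$. Since $g \geqslant 5$ and $g \neq 6$, there is a $q$ prime to $g$ with $1<q<g-1$, and then $\delta_q<\delta_1$. We conclude by Lemma~\ref{lem:width}.

\emph{The cases $g=4$ and $g=6$.} Now $b$ is odd. Let $a$ be the largest power of $2$ dividing $2m$. We compare the values $q = 1+gs$ for $s=0$ and $s=1$, which are both prime to $p$. For both of them $\tau$ is a translation $x \mapsto x+j \bmod g$, with $0 \leqslant j<g$. Let $w_j$ be the corresponding permutation of $I$.

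The weight $\xi_j = (\rho - w_j\rho)/g$ is represented by the vector with coordinates $-1$ for $x<j$ and $0$ for $x \geqslant j$. So its class in $\Z/N\Z$ is $-jm$, and $|\xi_j|^2 = mj(g-j)/g$.

Since $a$ divides $N$, we have $P/\Gamma = \Z/a\Z$, and the class of $m$ is the unique element of order $2$ in this group. Hence the class of $z_0$ is $j_0m$ with $j_0 \in \{0,1\}$. The class of $z_{w_j} = s\rho + \xi_j$ is $(\frac12 sg(N-1) - j)m$, and $N-1$ is odd. It follows that
$$ Y_q = \{ w_j : j \equiv j_0 + \tfrac12 sg \bmod 2 \} . $$
Up to a common phase, we have
$$ \theta_q(w_j) = c_{q,j} \, \zeta^{j(g-j)}, \qquad \zeta = \ee(m/2ar), $$
where $|c_{q,j}| = 1$ and $c_{q,j}$ depends on $k$ only through $b$ modulo $a$. We may fix this residue.

Let $w_*$ be the longest element of $W$. The isometry $-w_*$ fixes $\rho$, preserves $\Lambda$, and conjugates $w_j$ into $w_{g-j}$ for $0<j<g$. Therefore
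\begin{equation} \label{eq:symmetry}
\theta_q(w_j) = \theta_q(w_{g-j}) .
\end{equation}

Suppose that $g=6$. For one value of $q$ we have $Y_q = \{w_0,w_2,w_4\}$, with exponents $j(g-j)$ equal to $0,8,8$. For the other we have $Y_q = \{w_1,w_3,w_5\}$, with exponents $5,9,5$. By \eqref{eq:symmetry} there is no cancellation between equal exponents. So the two sums have different widths, and Lemma~\ref{lem:width} applies.

Suppose that $g=4$. Then $Y_1 = Y_5 = \{w,w'\}$, with $w = w_{j_0}$ and $w' = w_{j_0+2}$. The weight $\xi = (w\rho - w'\rho)/4$ has class $2m$ in $\Z/4m\Z$. So in Proposition~\ref{prop:change} we can take $\eta = (2m/a)e_0$, which is an odd multiple of $e_0$. Then
$$ \kappa \equiv \ps{e_0}{w\rho + w'\rho} = 2\ps{e_0}{w\rho} - 4\ps{e_0}{\xi} \pmod 2 . $$
Both $\ps{e_0}{w\rho}$ and $\ps{e_0}{\xi}$ lie in $\frac12+\Z$, so $\kappa$ is odd. Thus the ratio $\theta_q(w')/\theta_q(w)$ changes sign between $q=1$ and $q=5$. By \eqref{eq:symmetry}, this excludes $j_0=1$. The two invariants therefore have moduli
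$$ C\,\Pi\,|1+c\,\zeta^4| \qquad \text{and} \qquad C\,\Pi\,|1-c\,\zeta^4| , $$
where $c$ is a fixed number of modulus $1$. They are non-zero and distinct unless $c\,\zeta^4 \in \{\pm1,\pm i\}$, which happens for only finitely many $r$. \qed

\subsection{Proof of Theorem \ref{theo:main}}

The conjecture holds for $\Sp(\ell)$ by Proposition~\ref{prop:Sp}, and for $G_2$, $F_4$ and $\Spin(8)$ by Proposition~\ref{prop:exc}. It holds for $\SU(3)$ by Theorem~\ref{theo:SU}, since then $g \leqslant 3$.

Every other simple, simply connected compact group appears in Table~\ref{tab:ex}. The rows for $\SU(4)$ and $\Spin(7)$ are given by Proposition~\ref{prop:spin7}, and the row for $E_8$ by Proposition~\ref{prop:E8}. The row for $\SU(6)$ is the case $g=6$, $m=1$ in the proof of Theorem~\ref{theo:SU}. In the remaining rows $h \notin \{2,3,4,6\}$, so a suitable $q$ exists, and Corollary~\ref{cor:coxeter} applies. \qed

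\begin{thebibliography}{AFW15}

\bibitem[AFW15]{AFW}
M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem[BK01]{BK}
B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem[Bou68]{Bo}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, 1968.

\bibitem[GP98]{GP}
E.~Guadagnini and L.~Pilo, Three-manifold invariants and their relation with the fundamental group, \emph{Comm. Math. Phys.} 192 (1998), 47--65; arXiv:hep-th/9612090.

\bibitem[HT04]{HT}
S.~K.~Hansen and T.~Takata, Reshetikhin--Turaev invariants of Seifert 3-manifolds for classical simple Lie algebras, \emph{J. Knot Theory Ramifications} 13 (2004), 617--668. The numbering used here is that of arXiv:math/0209403.

\bibitem[Jef92]{Je}
L.~C.~Jeffrey, Chern--Simons--Witten invariants of lens spaces and torus bundles, and the semiclassical approximation, \emph{Comm. Math. Phys.} 147 (1992), 563--604.

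\bibitem[Kos76]{Ko}
B.~Kostant, On Macdonald's $\eta$-function formula, the Laplacian and generalized exponents, \emph{Adv. Math.} 20 (1976), 179--212.

\bibitem[NPP25]{NPP}
S.~Nadimpalli, S.~Pattanayak and D.~Prasad, Character theory at a torsion element, arXiv:2504.14684.

\bibitem[Oht02]{Oh}
T.~Ohtsuki (ed.), Problems on invariants of knots and 3-manifolds, \emph{Geom. Topol. Monogr.} 4 (2002), 377--572.

\bibitem[Pol25]{Po}
P.~Polo, Classification of the root systems $R(m)$, arXiv:2504.09204.

\bibitem[RT91]{RT}
N.~Reshetikhin and V.~G.~Turaev, Invariants of 3-manifolds via link polynomials and quantum groups, \emph{Invent. Math.} 103 (1991), 547--597.

\bibitem[Tur94]{Tu}
V.~G.~Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter Studies in Mathematics 18, 1994.

\bibitem[Wit89]{Wi}
E.~Witten, Quantum field theory and the Jones polynomial, \emph{Comm. Math. Phys.} 121 (1989), 351--399.

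\end{thebibliography}

\end{document}
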